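\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Rational chain connectedness without bigness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Projan}{Projan}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We remove the bigness hypothesis from the rational chain connectedness theorem of Hacon--M\textsuperscript{c}Kernan and from its complex analytic version due to Fujino. Let $X\to S$ be a proper morphism with connected fibers. Suppose that one fiber lies in Fujiki's class $\mathcal C$ and that $-(K_X+\Delta)$ is nef on it. If this fiber meets the non-klt locus, then its inverse image on any modification of $X$ is rationally chain connected modulo that locus. Otherwise, it is rationally chain connected modulo every limit of general fibers. We also prove a version with no positivity hypothesis, in which the non-nef locus appears.
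\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this paper is to prove a rational chain connectedness theorem for fibrations whose anti-canonical divisor is not big. Throughout the introduction, we use the following notation:
\begin{itemize}
\item $f\colon X\to S$ is a proper surjective morphism with connected fibers between normal complex varieties, and $s$ is a point of $S$;
\item $\Delta$ is an effective $\mathbb R$-divisor on $X$ with $K_X+\Delta$ $\mathbb R$-Cartier;
\item $g\colon Y\to X$ is a proper bimeromorphic morphism, and $\pi:=f\circ g$;
\item $X_s:=f^{-1}(s)$, $Y_s:=\pi^{-1}(s)$, and $N:=Y_s\cap g^{-1}\Nklt(X,\Delta)$.
\end{itemize}
Suppose that $f$ is projective, that $-(K_X+\Delta)$ is $f$-semiample, and that $-K_X$ is $f$-big. Then $Y_s$ is rationally chain connected modulo $N$. This is \cite[Theorem 1.2]{hm} for algebraic varieties and \cite[Theorem 1.1]{fujino-rcc} for complex analytic spaces. Both proofs use bigness to put an ample divisor into the boundary. In particular, they do not apply to Calabi--Yau fibrations.

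We drop bigness, replace semiampleness by nefness on the single fiber $X_s$, and replace projectivity by the condition that $X_s$ is in Fujiki's class $\mathcal C$. The last condition holds for all projective, Moishezon, and K\"ahler morphisms. A product of $S$ with an abelian variety shows that the conclusion has to be modified when $N=\emptyset$. A \emph{limit fiber} of $\pi$ at $s$ is a subset of $Y_s$ that is a limit of general fibers of $\pi$ (see Definition \ref{def-limit}). It has dimension $\dim X-\dim S$, whereas $Y_s$ may be a divisor.

\begin{thm}\label{thm-main}
Assume that $X_s$ is in Fujiki's class $\mathcal C$ and that $-(K_X+\Delta)|_{X_s}$ is nef.
\begin{itemize}
\item[(i)] If $N\ne\emptyset$, then $Y_s$ is rationally chain connected modulo $N$.
\item[(ii)] If $N=\emptyset$, then $Y_s$ is rationally chain connected modulo every limit fiber of $\pi$ at $s$.
\end{itemize}
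\end{thm}

Neither assumption can be omitted (see Examples \ref{ex-nef} and \ref{ex-hopf}). However, nefness is unnecessary if the chains are also allowed to end on the locus where it fails.

\begin{thm}\label{thm-nonnef}
Assume that $X_s$ is in Fujiki's class $\mathcal C$. Let $\Sigma\subset X_s$ be a countable union of closed analytic subsets such that $-(K_X+\Delta)|_{X_s}$ is nef outside $\Sigma$. Then $Y_s$ is rationally chain connected modulo
\[
N\cup g^{-1}(\Sigma)\cup\Lambda
\]
for every limit fiber $\Lambda$ of $\pi$ at $s$.
\end{thm}

Nefness outside $\Sigma$ is explained in Definition \ref{def-nef}. When $X_s$ is projective, one can always take for $\Sigma$ the diminished base locus $\mathbf B_-\bigl(-(K_X+\Delta)|_{X_s}\bigr)$. If the general fiber is rationally connected, then the limit fiber disappears from the statement.

\begin{cor}\label{cor-rc}
Assume that, over a neighborhood of $s$, the variety $X$ has a resolution that is a K\"ahler manifold. This holds, for example, if $f$ is projective. Assume that the general fiber of $f$ is rationally connected, and let $\Sigma$ be as in Theorem \ref{thm-nonnef}. Then $Y_s$ is rationally chain connected modulo $N\cup g^{-1}(\Sigma)$.
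\end{cor}

In the klt case, the general fiber bounds the failure of rational chain connectedness of $Y_s$.

\begin{cor}\label{cor-dim}
Assume that $f$ is projective, that $(X,\Delta)$ is kawamata log terminal along $X_s$, and that $-(K_X+\Delta)|_{X_s}$ is nef. Let $r$ be the dimension of the base of the maximal rationally connected fibration of a resolution of a very general fiber of $f$. Then $Y_s$ is rationally chain connected modulo an irreducible closed analytic subset of dimension at most $r$.
\end{cor}

The bound is attained by the product of $S$ with an abelian variety.

\begin{rem}\label{rem-recover}
These results contain \cite[Theorem 1.2]{hm} and \cite[Theorem 1.1]{fujino-rcc}. Indeed, pass to the Stein factorization. If $N\neq\emptyset$, then Theorem \ref{thm-main} (i) applies. If $N=\emptyset$, then the bigness of $-K_X$ makes the general fiber of $f$ a variety of Fano type (see the proof of \cite[Lemma 2.7]{fujino-rcc}). Such a variety is rationally connected, so Corollary \ref{cor-rc} applies with $\Sigma=\emptyset$.
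\end{rem}

Let us mention the other earlier results that are closest to ours. For a projective morphism and a klt pair with $-(K_X+\Delta)$ relatively nef, Kawamata proved that the locus where the fiber dimension jumps is covered by rational curves \cite[Theorem 2]{kawamata}. Theorem \ref{thm-main} (ii) tells where chains of such curves lead. When $S$ is a point and $X$ is projective, Broustet and Pacienza proved rational connectedness modulo the non-nef and non-klt loci for big $-(K_X+\Delta)$, together with a structure theorem in the pseudo-effective case \cite{broustet-pacienza}. Corollary \ref{cor-rc} is a relative statement of this kind.

Several ideas in the proof are borrowed. As in \cite{hm}, we order the components of the fiber by log canonical thresholds. As in \cite[Lemma 5.2]{fujino-rcc}, we study each component by a minimal model program over $X$ and distinguish whether or not it is contracted. The use of positivity along the maximal rationally connected fibration goes back to \cite{zhang1}, \cite{zhang2}, and \cite{hm}. One step is a variant of a theorem of Ejiri and Gongyo \cite{ejiri-gongyo}.

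Two difficulties arise in the absence of bigness. First, several components can have the same threshold, and a priori they can appear far from the components that precede them. We handle this by a form of the connectedness principle of Birkar \cite{birkar} and Filipazzi--Svaldi \cite{fs}. Das \cite{das} extended that principle to compact K\"ahler varieties and to projective analytic morphisms. Since our morphisms need not be of either kind, we prove what we need directly. Second, the induction on thresholds reaches only finitely many special limit fibers. We pass to an arbitrary limit fiber by a dimension count (Lemma \ref{lem-move}).

For the terminology of the minimal model program, we refer to \cite{km} and \cite{fujino-mmp}. Varieties are reduced and irreducible, and manifolds are connected. Canonical divisors need not exist globally, so we treat $K_X+\Delta$ as an $\mathbb R$-line bundle near the compact set under consideration.

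\section{Preliminaries}\label{sec2}

This section fixes notation and collects the known results that we use.

\begin{defn}[Parts of a divisor]\label{def-parts}
Let $B=\sum b_iB_i$ be an $\mathbb R$-divisor, written as a sum over distinct prime divisors. We put
\[
B^-:=\sum\max\{-b_i,0\}B_i,\qquad B^{nb}:=\sum\max\{b_i-1,0\}B_i,
\]
and
\[
\delta(B):=B^--B^{nb},\qquad B^b:=B+\delta(B).
\]
Thus $B^b$ is obtained by truncating the coefficients of $B$ to $[0,1]$. We write $B^{\ge1}$, $B^{>1}$, and $B^{=1}$ for the \emph{union} of the $B_i$ with $b_i\ge1$, $b_i>1$, and $b_i=1$, respectively.

An \emph{snc pair} $(V,B)$ consists of a complex manifold $V$ and an $\mathbb R$-divisor $B$ with simple normal crossing support and arbitrary coefficients. A \emph{stratum} of $B^{=1}$ is a connected component of an intersection of one or more irreducible components of $B^{=1}$.
\end{defn}

If $\sigma\colon V'\to V$ is a proper bimeromorphic morphism, then $B_{V'}$ is defined by $K_{V'}+B_{V'}=\sigma^*(K_V+B)$. When both pairs are snc, $\sigma$ maps $B_{V'}^{\ge1}$ onto $B^{\ge1}$ and $B_{V'}^{>1}$ onto $B^{>1}$. If moreover $B^{>1}=\emptyset$, then it maps every stratum of $B_{V'}^{=1}$ onto a stratum of $B^{=1}$.

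\begin{defn}[Fujiki's class $\mathcal C$]
A compact complex space is in \emph{class $\mathcal C$} if each of its irreducible components is bimeromorphic to a compact K\"ahler manifold.
\end{defn}

Closed subspaces and images of a space in class $\mathcal C$, as well as spaces projective over it, are again in class $\mathcal C$. By Hironaka's Chow lemma \cite{hironaka}, $Y_s$ is in class $\mathcal C$ whenever $X_s$ is.

\begin{defn}[Rational chains]
Two points of a complex space $T$ are \emph{equivalent} if they coincide or lie on a connected finite union of rational curves in $T$. The equivalence classes are called the \emph{chain classes} of $T$, and $[x]$ denotes the chain class of $x$. For $A\subset T$, we let $\Sat(A)$ be the union of the chain classes that meet $A$. We say that $T$ is \emph{rationally chain connected modulo $A$} if either $\Sat(A)=T$, or $A=\emptyset$ and $T$ is a single chain class.
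\end{defn}

We call a countable union of closed analytic subsets a \emph{$\sigma$-analytic} set. The following consequence of Baire's theorem will be used repeatedly. If a $\sigma$-analytic set $\bigcup A_j$ contains a nonempty open subset of an irreducible closed analytic set $F$, or contains a very general point of $F$, then $F\subset A_j$ for some $j$.

\begin{lem}[{see \cite{fujiki} and \cite{campana}}]\label{lem-sigma}
Let $T$ be either a compact space in class $\mathcal C$ or a K\"ahler space that is proper over a Stein space. Then the set of pairs of equivalent points is $\sigma$-analytic in $T\times T$. If $A\subset T$ is $\sigma$-analytic, then so is $\Sat(A)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-sigma}]
A limit of connected $1$-cycles with rational components is again such a cycle. These cycles are therefore parametrized by countably many irreducible closed analytic subsets of the Barlet space. By \cite{fujiki}, each of these subsets is compact in the first case and proper over the base in the second. The first assertion follows by applying Remmert's proper mapping theorem to the two-point evaluation maps. The second follows by projecting to $T$.
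\end{proof}

\begin{defn}[Nefness]\label{def-nef}
Let $M$ be an $\mathbb R$-line bundle on a compact space $T$, and let $\Sigma\subset T$ be $\sigma$-analytic. We say that $M$ is \emph{nef outside $\Sigma$} if the following holds. For every morphism $\nu\colon V\to T$ from a compact K\"ahler manifold with $\nu(V)\not\subset\Sigma$ and every K\"ahler class $\omega$ on $V$, the class $c_1(\nu^*M)+\omega$ contains a closed positive current that is smooth near each point of $V\setminus\nu^{-1}(\Sigma)$. When $\Sigma=\emptyset$, this means that every $c_1(\nu^*M)$ is a nef class, and we say that $M$ is \emph{nef}.
\end{defn}

This property is preserved by pull-backs, sums, and positive multiples. Suppose that $T$ is projective. Then $M$ is nef outside $\mathbf B_-(M)$. To see this, choose an ample $A$ such that $M+A$ is a $\mathbb Q$-line bundle and $\omega-c_1(\nu^*A)$ is K\"ahler, and use the current defined by the sections of a multiple of $M+A$. In particular, nefness has its usual meaning on projective spaces.

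\begin{defn}[Limit fibers]\label{def-limit}
Let $\pi\colon Y\to S$ be a proper surjective morphism of varieties with $S$ normal. A \emph{limit fiber} of $\pi$ at $s$ is a Hausdorff limit of fibers $Y_{s_n}$, where $s_n\to s$ and $\pi$ is flat over each $s_n$.
\end{defn}

By \cite{hironaka}, after shrinking $S$ around $s$, there is a finite composite of blow-ups $\mu\colon S'\to S$, with $S'$ smooth, such that the main component $Y^\flat$ of $Y\times_SS'$ is flat over $S'$. We call
\begin{equation}\label{eq-flat}
\rho\colon Y^\flat\to S'
\end{equation}
a \emph{flattening} of $\pi$. Since $\rho$ is proper and open, its fibers vary continuously. Hence the limit fibers at $s$ are exactly the sets $Y^\flat_p\subset Y_s$ for $p\in\mu^{-1}(s)$. They have pure dimension $\dim Y-\dim S$. Note that $\mu^{-1}(s)$ is projective and connected.

We close this section with two known theorems. For a projective surjective morphism $\psi$ of varieties, a divisor is \emph{$\psi$-pseudo-effective} if it is pseudo-effective on a very general fiber. The failure of this property persists after shrinking the base or adding a sufficiently small $\psi$-ample divisor.

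\begin{thm}[{\cite[Theorem 1.7 and Section 8]{fujino-mmp}}]\label{thm-mmp}
Let $\psi\colon V\to T$ be a projective surjective morphism onto a normal variety, and let $o\in T$. Let $(V,\Theta+A)$ be an snc pair, where $\Theta$ has coefficients in $[0,1]$, and $A$ is $\psi$-ample, has coefficients in $[0,1)$, and has no component in common with $\Theta$. After shrinking $T$ around $o$, there is a finite $(K_V+\Theta+A)$-minimal model program over $T$ in which all pairs are dlt and $\mathbb Q$-factorial over $o$. If $K_V+\Theta+A$ is $\psi$-pseudo-effective, then its transform on the last model is semiample over $T$. Otherwise, the program ends with a Mori fiber space.
\end{thm}

The cited results apply because, over a neighborhood of $o$, the divisor $\Theta+A$ is $\mathbb R$-linearly equivalent to a big klt boundary. We also use the negativity lemma and the Koll\'ar--Shokurov connectedness lemma for projective morphisms of complex spaces, and the rational connectedness of projective dlt log Fano pairs (\cite{zhang2}, \cite{hm}, \cite[Corollary 4.7]{fujino-rcc}).

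\begin{thm}\label{thm-mrc}
Every compact variety in class $\mathcal C$ has a modification $V$ with a surjective morphism $\psi\colon V\to Z$ with connected fibers such that $V$ and $Z$ are compact K\"ahler manifolds, the general fiber is rationally connected, and $Z$ is not uniruled. For every such $\psi$, the morphism $\psi$ is projective and $K_Z$ is pseudo-effective.
\end{thm}

Here $\psi$ is a model of the maximal rationally connected fibration; see \cite{campana}, \cite{ghs}, and \cite[Remark 6.10]{cao-horing}. Its projectivity is \cite[Corollary 4.2]{claudon-horing}, and the pseudo-effectivity of $K_Z$ is \cite[Theorem 1.1]{ou}. If $X_s$ is projective or Moishezon, then we need Theorem \ref{thm-mrc} only for projective $V$, where \cite{ghs} and \cite{bdpp} suffice.

\section{Pseudo-effectivity of Relative Adjoint Classes}\label{sec3}

The two statements of this section replace the inequalities for the Kodaira dimension used in \cite{hm} and \cite{fujino-rcc}. Both are of a familiar kind, but we include proofs of the precise forms that we need.

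\begin{thm}\label{thm-psef}
Let $\psi\colon V\to Z$ be a projective surjective morphism with connected fibers between compact K\"ahler manifolds. Let $(V,\Theta)$ be an snc pair with coefficients in $[0,1]$. Let $M$ be an $\mathbb R$-line bundle that is nef outside a $\sigma$-analytic set $\Sigma$ with $\psi(\Sigma)\neq Z$. If $K_V+\Theta+M$ is $\psi$-pseudo-effective, then $K_{V/Z}+\Theta+M$ is pseudo-effective.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-psef}]
We use the following theorem of Berndtsson--P\u aun and P\u aun--Takayama (\cite{berndtsson-paun}, \cite[Section 4]{paun-takayama}; see also \cite[Section 2.2]{wang}). Let $U\subset Z$ be a connected open set, and let $(\mathcal L,h)$ be a line bundle on $\psi^{-1}(U)$ with a singular Hermitian metric of semipositive curvature. Suppose that, on a very general fiber $V_z$, there is a nonzero section $u$ of $mK_{V_z}+\mathcal L|_{V_z}$ with $\int_{V_z}|u|_h^{2/m}<\infty$. Then the fiberwise $m$-Bergman kernel metrics extend to a semipositively curved singular metric on $mK_{V/Z}+\mathcal L$ over all of $\psi^{-1}(U)$.

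Take a $\psi$-ample line bundle $A$ and a K\"ahler form $\omega_Z$ such that $c_1(A)+\psi^*[\omega_Z]$ is K\"ahler. Fix $\varepsilon>0$. Choose a $\mathbb Q$-line bundle $L$ close to $M+\varepsilon A$, and a $\mathbb Q$-divisor $\Theta'$ close to $\Theta$ with the same support and with coefficients in $[0,1)$. We may arrange that
\[
c_1(L-M)+\varepsilon\psi^*[\omega_Z]
\]
is K\"ahler and that $(L-M)+(\Theta'-\Theta)$ is $\psi$-ample.

By the first condition, $L$ has a singular metric with curvature at least $-\varepsilon\psi^*\omega_Z$ that is smooth near a very general fiber. By the second, $K_V+\Theta'+L$ is big on a very general fiber. Let $m$ be sufficiently large and divisible. Equip $\mathcal L:=m(\Theta'+L)$ with the metric $h$ induced by the metric on $L$ and the divisor $\Theta'$. Then $mK_{V_z}+\mathcal L|_{V_z}$ has a nonzero section for very general $z$. The integrability condition holds because $(V_z,\Theta'|_{V_z})$ is klt.

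On a ball $U\subset Z$, write $\omega_Z=dd^c\varphi$. The quoted theorem applies to $he^{-m\varepsilon\varphi\circ\psi}$. If $h$ is multiplied by a positive function pulled back from the base, then the $m$-Bergman kernel metric is multiplied by the same function. Therefore the $m$-Bergman kernel metric of $h$ itself extends to a metric on $mK_{V/Z}+\mathcal L$ over $V$ with curvature at least $-m\varepsilon\psi^*\omega_Z$. Thus
\[
c_1(K_{V/Z}+\Theta'+L)+\varepsilon\psi^*[\omega_Z]
\]
is pseudo-effective. We conclude by letting $\varepsilon\to0$, $L\to M$, and $\Theta'\to\Theta$.
\end{proof}

\begin{lem}\label{lem-rigid}
Let $q\colon V\to F'$ be a bimeromorphic morphism from a compact K\"ahler manifold onto a normal variety. Let $E$ and $D$ be effective $\mathbb R$-divisors such that $E$ is $q$-exceptional and $E-D$ is pseudo-effective. Then $D\le E$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-rigid}]
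Let $\theta$ be a closed positive current in the class of $E-D$, and write $\theta+[D]-[E]=dd^cu$. The function $u$ is plurisubharmonic outside the exceptional locus of $q$. It thus defines a plurisubharmonic function on the complement of an analytic subset of codimension at least two in $F'$. This function extends to $F'$ by normality, and it is constant by compactness. Hence $\theta+[D]=[E]$.
\end{proof}

\section{Criteria for Rational Chain Connectedness}\label{sec4}

The main result of this section is Proposition \ref{prop-crit}, which will be applied to the components of a fiber. We first treat the case where $\delta(B)$ is not relatively pseudo-effective. The method of following connected components along a minimal model program is that of \cite{birkar} and \cite{fs}.

\begin{lem}\label{lem-neg}
Let $(V,B)$ be an snc pair, let $\psi\colon V\to T$ be a projective surjective morphism with connected fibers onto a normal variety, and let $o\in T$. Assume that $-(K_V+B)$ is nef on $V_o$ and that $\delta(B)$ is not $\psi$-pseudo-effective.
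\begin{itemize}
\item[(i)] If $D$ is a union of components of $B^{\ge1}$ that contains $B^{>1}$, then $D\cap V_o$ is nonempty and connected.
\item[(ii)] $\Sat(B^{>1})$ contains a nonempty open subset of $V$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-neg}]
Since $B^--B^{nb}$ is not $\psi$-pseudo-effective, $B^{>1}$ maps onto $T$. In particular, $D\cap V_o\neq\emptyset$. From now on we shrink $T$ around $o$ as needed, discarding components that do not meet the fiber over $o$.

Put $M:=-(K_V+B)$. Choose a general effective $\psi$-ample $\mathbb Q$-divisor $A_0$ so small that $\delta(B)+A_0$ is not $\psi$-pseudo-effective. Let $D^c$ be the sum of the components of $B^{\ge1}$ that are not in $D$. For $0<\eta\ll1$, the $\mathbb R$-line bundle $M+A_0+\eta D^c$ is ample over a neighborhood of $o$. Let $A$ be a general effective divisor with small coefficients that is $\mathbb R$-linearly equivalent to it. We put
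\[
\Gamma:=B^b-\eta D^c+A,\qquad E:=B^-+A_0.
\]
Then $\lfloor\Gamma\rfloor=D$, no component of $E$ lies in $D$, and
\begin{equation}\label{eq-EN}
K_V+\Gamma\sim_{\mathbb R}E-B^{nb}.
\end{equation}
Theorem \ref{thm-mmp} gives a $(K_V+\Gamma)$-minimal model program $V=V_0\dashrightarrow\cdots\dashrightarrow V_m$ that ends with a Mori fiber space. Let $\varphi_i$ be the extremal contraction of $V_i$ for $0\le i\le m$. A subscript $i$ on a divisor denotes its transform on $V_i$. By the connectedness lemma, $D_i$ meets every fiber of $\varphi_i$ in a connected or empty set. By \eqref{eq-EN}, some component $P$ of $B^{nb}_m$ maps onto the base of $\varphi_m$.

Suppose that $D\cap V_o$ is disconnected. Then $D=D'\sqcup D''$ with $D'$ and $D''$ nonzero. We claim that $D'_i$ and $D''_i$ are disjoint and nonzero for all $i$. Assume this for some $i<m$. Then $\varphi_i(D'_i)$ and $\varphi_i(D''_i)$ are disjoint, and hence so are $D'_{i+1}$ and $D''_{i+1}$. If, say, $D'_{i+1}=0$, then $D'_i$ is the exceptional prime divisor of $\varphi_i$. A contracted curve $C$ through a general point of $D'_i$ satisfies
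\[
E_i\cdot C\ge0,\qquad D'_i\cdot C<0,
\]
and it is disjoint from $D''_i$. Since $B_i^{nb}$ is supported in $D_i$, we get $(E_i-B^{nb}_i)\cdot C\ge0$. This contradicts \eqref{eq-EN}, and the claim follows. We may assume that $P\subset D'_m$. Then any fiber of $\varphi_m$ that meets $D''_m$ has disconnected intersection with $D_m$. This contradiction proves (i).

A general fiber of $\varphi_m$ underlies a dlt log Fano pair, so it is rationally connected. It meets $P$ at a point over which $V\dashrightarrow V_m$ is an isomorphism. Its strict transform on $V$ is therefore a rationally connected projective variety that meets $B^{>1}$. This proves (ii).
\end{proof}

It is convenient to give a name to the conclusions of our criterion.

\begin{defn}\label{def-R}
Let $(F,B)$ be a compact snc pair, and let $\Sigma\subset F$ be $\sigma$-analytic. We say that $(F,B,\Sigma)$ has \emph{property {\rm(R)}} if the following hold.
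\begin{itemize}
\item[(R1)] If $B^{>1}\neq\emptyset$, then $\Sat(B^{>1})=F$.
\item[(R2)] If $B^{>1}\neq\emptyset$ and $\Sigma=\emptyset$, then $B^{>1}$ is connected and meets every irreducible component of $B^{=1}$.
\item[(R3)] If $B^{>1}=\emptyset$, then $\Sat(D)=F$ for every irreducible component $D$ of $B^{=1}$.
\item[(R4)] Suppose that $B^{>1}=\emptyset$. Let $h\colon F\to T$ be a surjective morphism onto a projective variety that maps every stratum of $B^{=1}$ onto $T$. If $-(K_F+B)-h^*A$ is nef outside $\Sigma$ for some ample $\mathbb Q$-line bundle $A$, then $\Sat(h^{-1}(e))=F$ for every $e\in T$.
\end{itemize}
\end{defn}

Let $\sigma\colon V\to F$ be a modification such that $(V,B_V)$ is snc. By the remarks after Definition \ref{def-parts}, property (R) for $(V,B_V,\sigma^{-1}(\Sigma))$ implies property (R) for $(F,B,\Sigma)$.

\begin{prop}\label{prop-crit}
Let $(F,B)$ be a compact snc pair with $F$ in class $\mathcal C$, and let $\Sigma\subset F$ be $\sigma$-analytic. Assume that:
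\begin{itemize}
\item[(1)] $-(K_F+B)$ is nef outside $\Sigma$, and $\Sat(\Sigma)\ne F$;
\item[(2)] $B^-$ is exceptional for a bimeromorphic morphism from $F$ onto a normal variety $F'$.
\end{itemize}
Then $(F,B,\Sigma)$ has property {\rm(R)}.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-crit}]
The assumptions pass to higher models. So we may assume that there is a morphism $\psi\colon F\to Z$ as in Theorem \ref{thm-mrc}. By Lemma \ref{lem-sigma}, a closed analytic subset that maps onto $Z$ meets every chain class. In particular, $\psi(\Sigma)\neq Z$. Put $M:=-(K_F+B)$.

\setcounter{step}{0}
\begin{step}\label{step-neg}
Suppose that $\delta(B)$ is not $\psi$-pseudo-effective.

Then $B^{>1}$ maps onto $Z$. This gives (R1), and (R3) and (R4) are vacuous. If $\Sigma=\emptyset$, then Lemma \ref{lem-neg} applies at every point of $Z$. Hence every divisor $D$ with $B^{>1}\subset D\subset B^{\ge1}$ maps onto $Z$ with connected fibers, and so it is connected. This gives (R2).
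\end{step}

\begin{step}\label{step-psef}
From now on, we suppose that $\delta(B)$ is $\psi$-pseudo-effective.

Write $B^b=\Theta^h+\Theta^v$, where $\Theta^h$ consists of the components that map onto $Z$. Then $K_F+\Theta^h+M=\delta(B)-\Theta^v$ is $\psi$-pseudo-effective. By Theorem \ref{thm-psef},
\[
B^--B^{nb}-\Theta^v-\psi^*K_Z
\]
is pseudo-effective. Let $R\geq 0$ be any divisor on $Z$ such that $K_Z-R$ is pseudo-effective. Lemma \ref{lem-rigid} yields
\begin{equation}\label{eq-key}
B^{nb}+\Theta^v+\psi^*R\le B^-.
\end{equation}
We can take $R=0$. Since $B^{nb}+\Theta^v$ and $B^-$ have no common component, we get $B^{nb}=\Theta^v=0$. Thus (R1) and (R2) are vacuous. Moreover, every component of $B^{=1}$ maps onto $Z$, which gives (R3).
\end{step}

\begin{step}\label{step-EG}
It remains to prove (R4); compare \cite[Theorem 1.1]{ejiri-gongyo}.

Let $z\in Z$ be a general point, so that $\psi$ is smooth over $z$ and $F_z\not\subset\Supp B$. It suffices to show that $h(F_z)=T$. Suppose not. Then $k:=\dim Z\ge1$, and there is an effective $\mathbb Q$-Cartier divisor $A'\sim_{\mathbb Q}A$ whose support contains $h(F_z)$. Put
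\[
B':=B+\varepsilon h^*A',\qquad 0<\varepsilon\ll1.
\]
No stratum of $B^{=1}$ lies in $\Supp h^*A'$, so $(F,B')$ is sub log canonical. Moreover,
\[
-(K_F+B')\sim_{\mathbb R}(1-\varepsilon)M+\varepsilon(M-h^*A)
\]
is nef outside $\Sigma$.

Let $Z'\to Z$ be the blow-up of $z$, and let $R_0\subset Z'$ be the inverse image of $z$. Then $K_{Z'}-(k-1)R_0$ is pseudo-effective. Let $V\to F$ be a projective log resolution of $(F,B')$ that factors through $F\times_ZZ'$. The pair $(V,B'_V)$ satisfies (1) and (2), and $\delta(B'_V)\geq 0$. Hence \eqref{eq-key} holds for $(V,B'_V)$, the morphism $V\to Z'$, and $R=(k-1)R_0$. Let $P\subset V$ be the strict transform of $F_z\times R_0$. Then \eqref{eq-key} gives $\mult_PB'_V\le 1-k$. On the other hand, $P$ is obtained by blowing up the submanifold $F_z$ of codimension $k$, so
\[
\mult_PB'_V=1-k+\varepsilon\mult_{F_z}h^*A'>1-k.
\]
This is a contradiction.
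\end{step}
Hence property (R) holds in all cases.
\end{proof}

The last lemma of this section allows us to replace one limit fiber by another. It uses no positivity.

\begin{lem}\label{lem-move}
Let $\rho\colon V\to T$ be an open surjective morphism of compact complex spaces whose fibers have pure dimension $d$. Assume that $V$ is in class $\mathcal C$ and that $T$ is connected. Let $\Xi\subset V$ be $\sigma$-analytic. If $\Sat(\Xi\cup V_q)=V$ for one point $q\in T$, then $\Sat(\Xi\cup V_p)=V$ for every $p\in T$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-move}]
Since $T$ is connected, we may assume that $p$ and $q$ lie on the same irreducible component $T_0$ of $T$. Let $A_1,\dots,A_n$ be the irreducible components of $V_q$. Let $A$ be one of them such that $\Sat(A)$ is maximal under inclusion among the $\Sat(A_i)$. It suffices to prove that $A\subset\Sat(\Xi\cup V_p)$ for every such $A$. We may assume that $A\not\subset\Sat(\Xi)$.

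Let $F$ be an irreducible component of $\rho^{-1}(T_0)$ that contains $A$. Since $\rho$ is open, $\dim F=\dim T_0+d$. By Baire's theorem, $F\subset\Sat(A_i)$ for some $i$. Then $\Sat(A)\subset\Sat(A_i)$, and maximality gives
\begin{equation}\label{eq-FA}
F\subset\Sat(A).
\end{equation}

By Lemma \ref{lem-sigma}, the set of pairs in $F\times A$ that are equivalent in $V$ is a countable union of irreducible closed analytic sets $\Gamma_j$. For $x\in F$, put
\[
k(x):=\dim([x]\cap A)=\max_j\dim\bigl(\Gamma_j\cap(\{x\}\times A)\bigr),
\]
and let $k$ be the minimum of $k(a)$ for $a\in A$. By upper semicontinuity of fiber dimension, $k(a)=k$ for very general $a\in A$. By \eqref{eq-FA}, $k(x)\ge k$ for all $x\in F$. So, again by Baire's theorem, some $\Gamma=\Gamma_j$ maps onto $F$ and satisfies $\dim\Gamma\ge\dim F+k$.

Let $a\in A$ be very general, and choose $b\in A$ with $(a,b)\in\Gamma$. At the point $(a,b)$, the fiber of $\Gamma\to A$ has dimension at least
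\[
\dim\Gamma-d\ge\dim T_0+k.
\]
Hence there is an irreducible closed analytic set $Q$ with $a\in Q\subset F\cap[a]$ and $\dim Q\ge\dim T_0+k$. Near $a$, we have $V_q=A$, and so $\dim_a(Q\cap V_q)\le k(a)=k$. It follows that $\rho(Q)=T_0$. Thus $[a]$ meets $V_p$. Since $\Sat(V_p)$ is $\sigma$-analytic and contains a very general point of $A$, it contains $A$.
\end{proof}

\section{The Rational Chain Connectedness Theorem for Snc Pairs}\label{sec5}

We now state the technical form of our results. We do not assume that $K_Y+B$ is pulled back from $X$. This allows us to add anti-nef divisors to $B$, and it also covers generalized pairs.

\begin{thm}\label{thm-tech}
Let $f\colon X\to S$ be a proper surjective morphism with connected fibers between normal varieties, with $\dim S>0$. Let $s\in S$ be a point such that $X_s$ is in class $\mathcal C$. Let $g\colon Y\to X$ and $\mu\colon S'\to S$ be finite composites of blow-ups, and let $h\colon Y\to S'$ be a morphism with $\mu\circ h=f\circ g$. Let $(Y,B)$ be an snc pair and let $\Sigma\subset Y_s$ be $\sigma$-analytic. Assume that:
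\begin{itemize}
\item[(a)] $B^-$ is $g$-exceptional;
\item[(b)] $-(K_Y+B)$ is nef on $g^{-1}(x)$ for every $x\in X_s$;
\item[(c)] $-(K_Y+B)|_{Y_s}$ is nef outside $\Sigma$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(1)] If $\Sigma=\emptyset$ and $B^{\ge1}\cap Y_s\neq\emptyset$, then every chain class of $Y_s$ meets $B^{\ge1}$.
\item[(2)] If $\Sigma=\emptyset$ and $B^{\ge1}\cap Y_s=\emptyset$, then some irreducible closed analytic subset of $Y_s$ meets every chain class of $Y_s$.
\item[(3)] There is a finite set $Q\subset\mu^{-1}(s)$ such that every chain class of $Y_s$ meets $B^{\ge1}\cup\Sigma\cup h^{-1}(Q)$.
\end{itemize}
\end{thm}

The proof rests on the following lemma, which we prove afterwards.

\begin{lem}\label{lem-comp}
In the situation of Theorem \ref{thm-tech}, let $F$ be an irreducible component of $B^{=1}$ contained in $Y_s$, and put $B_F:=(B-F)|_F$. If some chain class of $F$ is disjoint from $\Sigma$, then $(F,B_F,\Sigma\cap F)$ has property {\rm(R)}.
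\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-tech}]
We may shrink $S$ around $s$. We may also blow up $Y$ further and replace $B$ by its crepant pull-back. Let $C'$ be an effective Cartier divisor on $S'$ such that $-C'$ is $\mu$-ample. We may assume that $\mathfrak m_s\cdot\mathcal O_Y=\mathcal O_Y(-G)$ for a divisor $G$, and that
\[
\Supp B\cup\Supp G\cup\Supp h^*C'
\]
is a simple normal crossing divisor with finitely many components, all of which meet $Y_s$. Note that $\Supp G=Y_s$ is connected, and that $-G$ and $-h^*C'$ are nef on $Y_s$.

Choose a rational number $\varepsilon>0$ such that $(B+\varepsilon h^*C')^{\ge1}=B^{\ge1}$. For $t\ge0$, put
\[
B(t):=B+\varepsilon h^*C'+tG,\qquad N_t:=B(t)^{\ge1}.
\]
Every $B(t)$ satisfies (a)--(c). We have $N_0=B^{\ge1}$, and $N_t\supset Y_s$ for $t\gg0$. The sets $N_t$ increase with $t$ and change only at finitely many values. For $t>0$, put $N_{<t}:=\bigcup_{u<t}N_u$. Then
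\begin{equation}\label{eq-old}
B(t)^{>1}\subset N_{<t}.
\end{equation}
We call an irreducible component of $N_t$ \emph{new at $t$} if it is not contained in $N_{<t}$. Such a component lies in $Y_s$ and has coefficient one in $B(t)$.

\setcounter{step}{0}
\begin{step}[Connectedness]\label{step-conn}
Assume that $\Sigma=\emptyset$. We show that if a connected component $D$ of $N_t$ is contained in $Y_s$, then $D=N_t$.

For $u\ge t$, let $D_u$ be the connected component of $N_u$ that contains $D$. We claim that $D_u$ is obtained from $D$ by adding only components that are new at values greater than $t$. We argue by induction on the values $u>t$ at which $N_u$ changes. Let $D^-$ be the connected component of $N_{<u}$ that contains $D$. By induction, $D^-\subset Y_s$, and hence $D^-\subset B(u)^{>1}$. Let $D^+$ be the union of $D^-$ and the components that are new at $u$ and meet $D^-$.

Let $F'$ be a component of $N_u$ that meets one of these new components $F\neq F'$. By (R2) in Lemma \ref{lem-comp}, the set $F\cap B(u)^{>1}$ is connected. It meets $D^-$, so it is contained in $D^-$ by \eqref{eq-old}. Moreover, $F'$ meets $F\cap B(u)^{>1}$. This is clear if $F'\subset B(u)^{>1}$, and it follows from (R2) otherwise. Thus every component of $N_u$ that meets $D^+$ meets $D^-$. Such a component either lies in $D^-$ or is new at $u$, so it lies in $D^+$. Therefore $D_u=D^+$, which proves the claim.

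For $u\gg0$, the set $N_u$ is connected, so $N_t\subset D_u$. By the claim, $N_t=D$.
\end{step}

\begin{step}[Proof of (1) and (2)]
Assume that $\Sigma=\emptyset$ and $N_0\neq\emptyset$. Suppose that a chain class $P$ of $Y_s$ does not meet $N_0$. Let $t>0$ be the least value such that $P$ meets $N_t$. Let $D$ be the union of the components of $N_t$ that meet $P$. Each such component $F$ is new at $t$, and we apply Lemma \ref{lem-comp} to it. By (R1) and \eqref{eq-old}, $F$ is disjoint from $B(t)^{>1}$. By (R3), every component of $N_t$ that meets $F$ also meets $P$. Hence $D$ is a union of connected components of $N_t$, and $D\subset Y_s$. Step \ref{step-conn} gives $D=N_t$. Thus every component of $N_0$ meets $P$. This contradiction proves (1).

Now assume that $\Sigma=\emptyset$ and $N_0=\emptyset$. Let $t$ be the least value with $N_t\neq\emptyset$. Then $N_t\subset Y_s$ and $B(t)^{>1}=\emptyset$. The set $N_t$ is connected by Step \ref{step-conn}, and it meets every chain class by (1) applied to $B(t)$. By (R3), each irreducible component of $N_t$ meets every chain class. This proves (2).
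\end{step}

\begin{step}[Proof of (3)]
For each stratum $W$ of the simple normal crossing divisor $Y_s$, choose one point of $h(W)$. Let $Q$ be the set of these points.

Let $P$ be a chain class of $Y_s$ disjoint from $N_0\cup\Sigma$, and let $t>0$ be the least value such that $P$ meets $N_t$. Let $W$ be minimal among the strata of $B(t)^{=1}$ that meet $P$. All components of $N_t$ that meet $P$ are new at $t$, so $W$ is a stratum of $Y_s$. Let $\tau\colon \widehat Y\to Y$ be the blow-up along $W$, which is the identity if $W$ is a divisor. Let $\widehat B$ be the crepant pull-back of $B(t)$. Then $F:=\tau^{-1}(W)$ is a component of $\widehat B^{=1}$. Choose a chain class $P_F$ of $F$ with $\tau(P_F)\subset P$. It is disjoint from $\tau^{-1}(\Sigma)$, so Lemma \ref{lem-comp} applies to $F$.

By \eqref{eq-old}, $P_F$ does not meet $\widehat B_F^{>1}$. Hence $\widehat B_F^{>1}=\emptyset$ by (R1). If a component $F'$ of $B(t)^{=1}$ met $W$ without containing it, then $P$ would meet $W\cap F'$ by (R3). This is impossible by the minimality of $W$. Therefore $\widehat B_F^{=1}$ consists of the coordinate hyperplane bundles of the projective bundle $F\to W$, and all its strata map onto $W$.

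Finally, $A:=-\varepsilon C'$ is ample on the projective variety $h(W)$, and
\[
-(K_F+\widehat B_F)-(h\circ\tau)^*A|_F=\tau^*\bigl(-(K_Y+B)-tG\bigr)|_F
\]
is nef outside $\tau^{-1}(\Sigma)\cap F$. By (R4), $P$ meets $h^{-1}(e)$ for every $e\in h(W)$. In particular, $P$ meets $h^{-1}(Q)$.
\end{step}
This establishes all three assertions.
\end{proof}

It remains to prove Lemma \ref{lem-comp}. The division into two cases comes from \cite[Lemma 5.2]{fujino-rcc}. Since $f$ need not be projective, we run minimal model programs only locally on $X$, and we obtain a global model from a graded algebra.

\begin{proof}[Proof of Lemma \ref{lem-comp}]
We work over a neighborhood of $X_s$. Put $M:=-(K_Y+B)$ and $\delta:=\delta(B)$, so that $\delta=K_Y+B^b+M$ as $\mathbb R$-line bundles.

\setcounter{step}{0}
\begin{step}[Construction of a model over $X$]
Let $C$ be an effective divisor on $Y$ such that $-C$ is $g$-ample, and let $u>0$ be a small rational number. By slightly decreasing the coefficients of $\delta-uC$, we obtain a $\mathbb Q$-divisor $D_1\le\delta$ such that $D_1-\delta$ is $g$-ample. Put $D_2:=D_1-uC$. We may assume that every component of $B^-$ has positive coefficient in $D_2$. By (a), we have $g_*D_2\le0$.

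Let $x\in X_s$ and $j\in\{1,2\}$. By (b), $M+D_j-\delta$ is ample over a neighborhood of $x$. Over such a neighborhood, choose a general effective $A_j\sim_{\mathbb R}M+D_j-\delta$ with small coefficients. Then
\[
D_j\sim_{\mathbb R}K_Y+B^b+A_j.
\]
Since $g$ is bimeromorphic, Theorem \ref{thm-mmp} gives a minimal model program over a neighborhood of $x$ that makes $D_j$ relatively semiample. We call it the \emph{$D_j$-program at $x$}. In particular, the algebra $\bigoplus_{n\geq 0}g_*\mathcal O_Y(\lfloor nD_2\rfloor)$ is locally finitely generated near $X_s$. Thus
\[
Y':=\Projan_X\bigoplus_{n\ge0}g_*\mathcal O_Y(\lfloor nD_2\rfloor)
\]
is a normal variety, proper and bimeromorphic over a neighborhood of $X_s$. For every $x$, the output of the $D_2$-program at $x$ has a bimeromorphic morphism to $Y'$ over a neighborhood of $x$.
\end{step}

\begin{step}[The case where $Y\dashrightarrow Y'$ does not contract $F$]
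Let $F'$ be the normalization of the transform of $F$ on $Y'$. It is a compact normal variety. Let $V$ be a common resolution of $F$ and $F'$ such that the crepant pull-back $B_V$ of $B_F$ has simple normal crossing support. By Proposition \ref{prop-crit}, it suffices to show that $B_V^-$ is exceptional over $F'$.

Let $P$ be a prime divisor on $V$ that is not exceptional over $F'$. Choose a point $x$ in its image in $X$, and work over a neighborhood of $x$. Let $Y_m$ be the output of the $D_2$-program at $x$. By the negativity lemma, the transform of $D_2$ on $Y_m$ is anti-effective. Hence $B^-$ is contracted, and the transform $B_m$ of $B$ is effective.

Take a common projective resolution $p\colon\widetilde Y\to Y$ and $q\colon\widetilde Y\to Y_m$, and put
\[
J:=p^*(K_Y+B)-q^*(K_{Y_m}+B_m).
\]
This divisor is $q$-exceptional. By (b), $-J$ is nef on the fibers of $q$ that lie over $x$. Let $C_q\ge0$ be a divisor such that $-C_q$ is $q$-ample. For every $\eta>0$, the divisor $-(J+\eta C_q)$ is $q$-ample over a neighborhood of $x$, and so $J+\eta C_q\ge0$ there by the negativity lemma. Letting $\eta\to0$ for the finitely many components that meet the fiber over $x$, we see that $J\ge0$ over a neighborhood of $x$.

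Let $F_m^\nu$ be the normalization of the transform of $F$ on $Y_m$. Since $B_m\ge0$, the different $\Phi$ defined by
\[
K_{F_m^\nu}+\Phi=(K_{Y_m}+B_m)|_{F_m^\nu}
\]
is effective. Since $F_m^\nu$ maps to $F'$, each local component of $P$ appears as a divisor on $F_m^\nu$. The restriction of $J$ to the strict transform of $F$ is effective. Therefore $\mult_PB_V\ge\mult_P\Phi\ge0$, as required.
\end{step}

\begin{step}[The case where $Y\dashrightarrow Y'$ contracts $F$]
Let $F\to T\to X$ be the Stein factorization. Fix any point $o\in T$, and let $x$ be its image in $X$. Over a small neighborhood of $x$, let $F_0$ be the connected component of $F$ that contains the fiber $F_o$ over $o$. It is the inverse image of a neighborhood $T_0$ of $o$.

The $D_1$-program at $x$ contracts $F_0$. Otherwise, $F_0$ would not lie in the relative stable base locus of $D_1$. Since $D_2-D_1$ is $g$-ample, a multiple of $D_2$ would then define an embedding at a general point of $F_0$, contrary to our assumption. Let $\varphi\colon Y_i\to Y_{i+1}$ be the step that contracts the transform $F_i$ of $F_0$.

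Choose a general effective $A_0\sim_{\mathbb R}D_1-\delta$, and put
\[
\Gamma:=B^b+A_1,\qquad E:=B^-+A_0,\qquad B':=B+A_1-A_0=\Gamma+B^{nb}-E.
\]
Then $(Y,B')$ is snc and $K_Y+B'\sim_{\mathbb R}0$. We use the subscript $i$ for transforms on $Y_i$. The pair $(Y_i,\Gamma_i)$ is dlt, so $F_i$ is normal. Write
\[
K_{F_i}+\Phi=(K_{Y_i}+\Gamma_i)|_{F_i},\qquad \Psi:=\Phi+(B_i^{nb}-E_i)|_{F_i}.
\]
The coefficients of $\Phi$ lie in $[0,1]$. They equal one along $B^{nb}_i|_{F_i}$, because $B_i^{nb}$ is supported in $\lfloor\Gamma_i\rfloor-F_i$. Along all other divisors, $\Psi\le\Phi$. Hence $\Psi^b\le\Phi$, and so
\begin{equation}\label{eq-anti}
\delta(\Psi)\le\Phi-\Psi\sim_{\mathbb R}(K_{Y_i}+\Gamma_i)|_{F_i}.
\end{equation}
The right-hand side is anti-ample on the fibers of $\varphi|_{F_i}$, which have positive dimension. So it is not pseudo-effective over $T_0$.

Let $V$ be a common projective resolution of $F_0$ and $F_i$ such that the crepant pull-back $B'_V$ of $(B'-F_0)|_{F_0}$ has simple normal crossing support. Since $K_Y+B'\sim_{\mathbb R}0$, the map $Y\dashrightarrow Y_i$ is crepant for $B'$. Thus $B'_V$ pushes forward to $\Psi$ on $F_i$, and $\delta(B'_V)$ pushes forward to $\delta(\Psi)$. By \eqref{eq-anti}, $\delta(B'_V)$ is not pseudo-effective over $T_0$. Since $K_V+B'_V\sim_{\mathbb R}0$, Lemma \ref{lem-neg} applies to $(V,B'_V)$ over $T_0$.

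On $F_0$, the divisors $(B'-F_0)|_{F_0}$ and $B_F$ have the same components of coefficient at least one, with the same coefficients. By Lemma \ref{lem-neg} (ii), $\Sat(B_F^{>1})$ contains a nonempty open subset of $F$, and so it equals $F$. This gives (R1), and (R3) and (R4) are vacuous.

Let $D$ be a divisor with $B_F^{>1}\subset D\subset B_F^{\ge1}$. Apply Lemma \ref{lem-neg} (i) to the union of $(B'_V)^{>1}$ and the strict transform of $D$. We find that $D\cap F_o$ is nonempty and connected. Since $o\in T$ was arbitrary, $D$ is connected. This gives (R2).
\end{step}
Thus property (R) holds in both cases.
\end{proof}

\section{Proofs of the Results}\label{sec6}

We now deduce the statements of the introduction, in the notation fixed there. We shrink $S$ around $s$ whenever necessary. We also use the fact that a morphism sends each chain class into a chain class, which allows us to replace $Y$ by a higher model.

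\begin{proof}[Proof of Theorem \ref{thm-nonnef}]
If $S$ is a point, then $\Lambda=Y$ and there is nothing to prove. So assume that $\dim S>0$. Take a flattening $\rho\colon Y^\flat\to S'$ of $\pi$ as in \eqref{eq-flat}, and write $\Lambda=Y^\flat_p$ with $p\in\mu^{-1}(s)$. By Hironaka's Chow lemma, there is a log resolution $\widetilde g\colon\widetilde Y\to X$ of $(X,\Delta)$ that is a finite composite of blow-ups and factors through $Y^\flat$. Define $B$ by
\[
K_{\widetilde Y}+B=\widetilde g^*(K_X+\Delta).
\]
Then $B$ and $\widetilde g^{-1}(\Sigma)$ satisfy (a)--(c) of Theorem \ref{thm-tech}, and $\widetilde g(B^{\ge1})=\Nklt(X,\Delta)$.

Put $V:=\rho^{-1}(\mu^{-1}(s))$, and let $\Xi\subset V$ be the inverse image of $\Nklt(X,\Delta)\cup\Sigma$. By Theorem \ref{thm-tech} (3), there are points $q_1,\dots,q_n\in\mu^{-1}(s)$ such that
\[
V=\Sat\bigl(\Xi\cup Y^\flat_{q_1}\cup\dots\cup Y^\flat_{q_n}\bigr).
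\]
We apply Lemma \ref{lem-move} to $V\to\mu^{-1}(s)$ and replace the $q_i$ by $p$ one at a time, each time adding the other fibers to $\Xi$. We obtain $V=\Sat(\Xi\cup Y^\flat_p)$. Since $V$ maps onto $Y_s$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assertion (ii) is Theorem \ref{thm-nonnef} with $\Sigma=\emptyset$. For (i), we may assume that $g$ is a log resolution and a finite composite of blow-ups. Write $K_Y+B=g^*(K_X+\Delta)$. Then $B^{\ge1}\cap Y_s$ is a nonempty subset of $N$. If $\dim S>0$, we apply Theorem \ref{thm-tech} (1) with $S'=S$. If $S$ is a point, we apply Proposition \ref{prop-crit} to $(Y,B)$ with $F'=X$, and use (R1) or (R3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rc}]
We may assume that $S$ is Stein and that $Y$ is a K\"ahler manifold. In particular, $X_s$ is in class $\mathcal C$. The general fiber of $\pi$ is rationally connected. By Lemma \ref{lem-sigma}, every point of the main component of $Y\times_SY$ is a pair of equivalent points. Hence any limit fiber lies in a single chain class $P$ of $Y_s$.

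Put $\Xi:=N\cup g^{-1}(\Sigma)$. By Theorem \ref{thm-nonnef}, $Y_s=\Sat(\Xi)\cup P$. This is the assertion if $\Xi=\emptyset$ or if $P$ meets $\Xi$. Otherwise, $Y_s$ is the disjoint union of the two nonempty $\sigma$-analytic sets $\Sat(\Xi)$ and $P$. Each irreducible component of $Y_s$ lies in one of them by Baire's theorem. This contradicts the connectedness of $Y_s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dim}]
We may assume that $Y$ is smooth and is embedded in $\mathbb P^n\times S$. Put $d:=\dim X-\dim S$, and let $\Lambda=Y^\flat_p$ be a limit fiber. Choose a linear subspace $\Pi\subset\mathbb P^n$ of codimension $d-r$ such that $\dim(\Lambda\cap\Pi)\le r$.

Let $U\subset S'$ be a ball around $p$. A very general point of $\rho^{-1}(U)$ lies on a rationally connected subvariety of dimension $d-r$ in a fiber, and this subvariety meets $\Pi$. By Lemma \ref{lem-sigma}, every chain class of $\rho^{-1}(U)$ meets $\Pi\times U$. In particular, every chain class of $\Lambda$ meets $\Lambda\cap\Pi$. By Theorem \ref{thm-main} (ii), we get $Y_s=\Sat(\Lambda\cap\Pi)$.

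By Theorem \ref{thm-tech} (2), $Y_s=\Sat(F)$ for some irreducible $F$. By Baire's theorem, $F\subset\Sat(T)$ for some irreducible component $T$ of $\Lambda\cap\Pi$. Then $Y_s=\Sat(T)$ and $\dim T\le r$.
\end{proof}

The following examples show that both assumptions of Theorem \ref{thm-main} are needed in each of its two parts.

\begin{ex}\label{ex-nef}
Let $f\colon X\to S$ be the minimal resolution of an affine cone over an elliptic curve, let $s$ be the vertex, and let $Y=X$. Then $X_s$ is an elliptic curve, and the limit fibers are points. Let $\Delta$ be the strict transform of a ruling in (i), and let $\Delta=0$ in (ii). In both cases, $-(K_X+\Delta)|_{X_s}$ is not nef and the conclusion fails.
\end{ex}

\begin{ex}\label{ex-hopf}
The Hopf surface $H=(\mathbb C^2\setminus\{0\})/(x\sim2x)$ is not in class $\mathcal C$ and contains no rational curve. If $\Delta$ is the sum of the images of the two coordinate axes, then $K_H+\Delta\sim0$. So the conclusion of (i) fails for $(H,\Delta)$ over a point.

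Next, let $X$ be the quotient of $(\mathbb C^2\setminus\{0\})\times\mathbb C^2$ by the group generated by $(x,y)\mapsto(2x,y/2)$. Then $X$ is smooth and $K_X\sim0$. The map $(x,y)\mapsto x\otimes y$ induces a proper morphism onto the cone $S$ of $2\times2$ matrices of rank at most one. Indeed, $X$ is an elliptic fiber bundle over a small resolution of $S$. The fiber over the vertex is $H$, while the limit fibers are curves. So the conclusion of (ii) fails as well.
\end{ex}

\begin{rem}
We do not know whether $\Lambda$ can be omitted from Theorem \ref{thm-nonnef} whenever $N\neq\emptyset$. This is the case if $\Sigma=\emptyset$ by Theorem \ref{thm-main} (i), and in the situation of Corollary \ref{cor-rc}.
\end{rem}

\end{document}
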